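# One or at least continuum many: counting the dcpos with a given lattice of Scott-closed sets

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ho, Goubault-Larrecq, Jung and Xi constructed two non-isomorphic dcpos with isomorphic lattices of Scott-closed sets. We show that if two non-isomorphic dcpos share this lattice, then at least $2^{\aleph_0}$ pairwise non-isomorphic dcpos share it. This bound is sharp. A dcpo of infinite cardinality $\kappa$ shares its lattice with at most $2^{2^\kappa}$ dcpos up to isomorphism, and we show that this bound is attained for every $\kappa$. We also give an exact reduction of the reconstruction problem for arbitrary d-spaces to the problem for dcpos.

## 1. Introduction

For a space $X$, let $\Gamma(X)$ be its lattice of closed sets. For a dcpo $P$ with Scott space $\Sigma P$, write $\Gamma(P)=\Gamma(\Sigma P)$ and put

$$\nu(P)=\text{the number of isomorphism types of dcpos }Q\text{ with }\Gamma(Q)\cong\Gamma(P).$$

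Ho and Zhao [6] asked whether $\nu(P)=1$ for all $P$. This is the order-theoretic form of Thron's problem [9] of reconstructing a space from its closed sets.

### Previous results

- Ho, Goubault-Larrecq, Jung and Xi [5] constructed a countable dcpo $\mathcal H$ with $\nu(\mathcal H)\ge2$. They also showed that $\Gamma$ distinguishes dominated dcpos from one another.
- Zhao and Xu [11] proved $\nu(P)=1$ for quasicontinuous dcpos and for several non-sober ones, including Johnstone's.
- Miao, Hou, Jia and Li [8] found two non-isomorphic well-filtered dcpos with the same lattice.
- He, Lyu, Chen and Kou [4], building on [1], showed that the reflective hull of the two-element chain is a maximal class on which $\Gamma$ distinguishes dcpos.
- Chen and He [2] characterized the dcpos with $\nu(P)=1$. They constructed a sober countable frame with $\nu\ge 2$, and a countable dcpo sharing its lattice with an uncountable one.

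These results separate $\nu=1$ from $\nu\ge2$. As far as I know, it had not been determined whether $\nu$ can equal $2$, any larger finite number, or $\aleph_0$.

### New results

Write $\mathfrak c=2^{\aleph_0}$. We work in ZFC.

**Theorem A (gap theorem).** *For every dcpo $P$, either $\nu(P)=1$ or $\nu(P)\ge\mathfrak c$.*

There is no hypothesis on $P$, so this strengthens every counterexample to the Ho–Zhao problem.

**Theorem B (sharp bounds).**

1. *The dcpo $\mathcal H$ of [5] and the countable frame of [2] both have $\nu=\mathfrak c$.*
2. *If $|P|=\kappa$ is infinite, then $\nu(P)\le2^{2^\kappa}$. For every infinite $\kappa$, equality holds for some dcpo of cardinality $\kappa$.*

In particular, some countable dcpo shares its lattice with $2^{\mathfrak c}$ pairwise non-isomorphic dcpos. If $2^{\mathfrak c}=\mathfrak c^+$, the values of $\nu$ on countable dcpos are exactly $1$, $\mathfrak c$ and $2^{\mathfrak c}$.

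A *d-space* is a $T_0$ space whose specialization order is a dcpo and whose open sets are Scott open. All $T_1$ spaces, sober spaces and Scott spaces of dcpos are d-spaces.

**Theorem C (transfer).** *To every d-space $X$ one can assign a dcpo $\Phi(X)$ such that, for all d-spaces $X$ and $X'$:*

1. *$X$ is homeomorphic to a saturated subspace of $\Sigma\Phi(X)$;*
2. *$\Sigma\Phi(X)$ is sober if and only if $X$ is sober;*
3. *$\Phi(X)\cong\Phi(X')$ if and only if $X$ and $X'$ are homeomorphic;*
4. *$\Gamma(\Phi(X))\cong\Gamma(\Phi(X'))$ if and only if $\Gamma(X)\cong\Gamma(X')$.*

Thus every non-sober d-space, together with its sobrification, yields a counterexample to the Ho–Zhao problem. For $T_1$ spaces, dcpos with properties 1 and 2 were constructed by Zhao and Xi [10]. The point of Theorem C is that 3 and 4 hold together.

Sections 2–4 prove Theorem A. Sections 5–7 prove Theorems B and C.

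## 2. Preliminaries

We use the terminology of [3]. Directed sets and chains are nonempty. A *sub-dcpo* is a subset closed under directed suprema. We use the following standard facts.

- A directed subset of a finite union has a cofinal directed subset in one of the pieces. Hence finite unions of sub-dcpos are sub-dcpos.
- A subset of a dcpo that is closed under suprema of chains is a sub-dcpo (Iwamura's lemma; see [7]).
- Two spaces have isomorphic closed-set lattices if and only if their sobrifications are homeomorphic. A continuous map into a sober space that induces a bijection on closed sets is a sobrification map.

Let $X$ be a d-space. Adapting the terminology of [1, 2], call a sub-dcpo $Y\subseteq X$ *equable* if $F\mapsto F\cap Y$ is a bijection from $\Gamma(X)$ onto the Scott-closed subsets of the dcpo $Y$. This bijection is then a lattice isomorphism. "Equable in a dcpo $Z$" means equable in $\Sigma Z$.

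If $Y$ is equable and $F,F'$ are closed, then $F'\cap Y\subseteq F$ implies $F'\subseteq F$. In particular,

$${\downarrow}x\cap Y\subseteq F\quad\Longrightarrow\quad x\in F.\tag{1}$$

Since restriction maps compose, we also have *transitivity*: if $W$ is equable in $X$, then a sub-dcpo $Y\subseteq W$ is equable in $X$ if and only if it is equable in $W$.

**Lemma 2.1.** *Let $(Y_i)$ be a nonempty family of equable sub-dcpos of a d-space $X$. The least sub-dcpo $W$ containing all $Y_i$ is equable.*

*Proof.* Restriction to $W$ is injective because restriction to any $Y_i$ is. Let $C$ be Scott closed in $W$, and choose $F_i\in\Gamma(X)$ with $F_i\cap Y_i=C\cap Y_i$. By (1), $C\subseteq F_i$ for every $i$. Hence $F_j\cap Y_j\subseteq F_i$, and so $F_j\subseteq F_i$, for all $i,j$. Thus all $F_i$ equal one set $F$.

The set $C\cup(W\setminus F)$ is a sub-dcpo containing every $Y_i$, so it equals $W$. Therefore $C=F\cap W$. ∎

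The next proposition is essentially contained in [4] and [2]. We include a short proof.

**Proposition 2.2.** *For every dcpo $P$ there is a dcpo $Z$, contained in the sobrification of $\Sigma P$, such that:*

1. *a dcpo $Q$ satisfies $\Gamma(Q)\cong\Gamma(P)$ if and only if it is isomorphic to an equable sub-dcpo of $Z$;*
2. *every order isomorphism between equable sub-dcpos of $Z$ extends to an automorphism of $Z$.*

We call $Z$ the *envelope* of $P$.

*Proof.* Every dcpo is equable in the sobrification of its Scott space. Let $X$ be the sobrification of $\Sigma P$. By Lemma 2.1, $X$ has a largest equable sub-dcpo $Z$.

If $\Gamma(Q)\cong\Gamma(P)$, then $X$ is also a sobrification of $\Sigma Q$. So $Q$ is isomorphic to an equable sub-dcpo of $X$, which is equable in $Z$ by transitivity. The converse is clear.

If $Y,Y'$ are equable in $Z$, their inclusions into $X$ are sobrification maps. An isomorphism $Y\to Y'$ therefore extends to a homeomorphism of $X$. This homeomorphism permutes the equable sub-dcpos, so it maps $Z$ onto $Z$. ∎

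## 3. Removable sets

Fix a dcpo $Z$. In this section and the next, suprema, the operator ${\downarrow}$, and intervals $[c,d]={\uparrow}c\cap{\downarrow}d$ are taken in $Z$.

Call $N\subseteq Z$ *removable* if $Z\setminus N$ is an equable sub-dcpo of $Z$. Call $K\subseteq N$ *$N$-closed* if $K$ is a lower subset of $N$ and every supremum of a directed subset of $K$ that lies in $N$ lies in $K$. For example, $N\cap F$ is $N$-closed for each $F\in\Gamma(Z)$.

**Lemma 3.1.** *Let $Y$ be equable in $Z$, and let $W\supseteq Y$ be a sub-dcpo. Then $W$ is equable if and only if, for all $z\in W$ and all Scott-closed subsets $C$ of $W$,*

$${\downarrow}z\cap Y\subseteq C\quad\Longrightarrow\quad z\in C.\tag{2}$$

*Proof.* Necessity follows from (1). For sufficiency, restriction to $W$ is injective because $W\supseteq Y$. Given $C$, choose $F\in\Gamma(Z)$ with $F\cap Y=C\cap Y$. Then $C\subseteq F$ by (1), and $F\cap W\subseteq C$ by (2). ∎

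When checking (2), we may replace $C$ by $C\cap{\downarrow}z$. If ${\downarrow}z\subseteq W$, this set is Scott closed in $Z$, so (2) holds at $z$ by (1).

**Lemma 3.2.** *Let $N$ be removable and put $Y=Z\setminus N$.*

**(a)** *If $K$ is $N$-closed, then $K$ and $N\setminus K$ are removable. In particular, $(N\cap F)\setminus F'$ is removable for all $F,F'\in\Gamma(Z)$.*

**(b)** *If $K$ and $K'$ are $N$-closed, then $Y\cup(K\setminus K')$ is equable.*

**(c)** *If $S\subseteq N$ is removable and $F\in\Gamma(Z)$, then $S\cup(N\cap F)$ is removable.*

**(d)** *If $S\subseteq N$ is covered by Scott-open sets $U_i$ and each $S\cap U_i$ is removable, then $S$ is removable.*

*Proof.* (a) The set $Y\cup K$ is a sub-dcpo. Condition (2) is trivial for $z\in Y$. It holds for $z\in K$ because then ${\downarrow}z\subseteq Y\cup K$. So $N\setminus K$ is removable.

The set $W=Y\cup(N\setminus K)$ is also a sub-dcpo, since $K$ is lower in $N$. Let $z\in W$, and let $C\subseteq{\downarrow}z$ be Scott closed in $W$ and contain ${\downarrow}z\cap Y$. Put $C'=C\cup(K\cap{\downarrow}z)$.

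A point below a member of $C$ lies in $C$ or in $K\cap{\downarrow}z$. A point below a member of $K\cap{\downarrow}z$ lies in $(Y\cup K)\cap{\downarrow}z\subseteq C'$, and so does the supremum of any directed subset of $K\cap{\downarrow}z$. Hence $C'$ is Scott closed in $Z$. By (1), $z\in C'$, and since $z\notin K$ we get $z\in C$. So $K$ is removable.

(b) By (a), $Z_1=Y\cup K$ is equable in $Z$. By transitivity, $K$ is removable in $Z_1$. Apply (a) in $Z_1$ to the $K$-closed set $K\cap K'$, and use transitivity again.

(c) Similarly, $N\setminus S$ is removable in $Z_1=Z\setminus S$. By (a), so is $(N\setminus S)\cap F$. Now use transitivity.

(d) Each $W_i=Z\setminus(S\cap U_i)$ is equable, and $W=Z\setminus S=\bigcap_iW_i$ is a sub-dcpo containing $Y$. Let $z\in W$, and let $C$ be Scott closed in $W$ and contain ${\downarrow}z\cap Y$.

If $z$ lies in no $U_i$, then ${\downarrow}z\subseteq W$, so $z\in C$. Suppose $z\in U_i$. The set $C\cup(Z\setminus U_i)$ is Scott closed in $W_i=W\cup(Z\setminus U_i)$. By (2) for $W_i$, it contains $z$. Hence $z\in C$. ∎

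## 4. Proof of the gap theorem

We shall find infinitely many mutually separated removable sets. Inside each we build a connected removable set with a different finite number of maximal elements. Unions of these pieces then encode arbitrary sets of integers.

Let $N$ be removable and $Y=Z\setminus N$. A *limit chain of $N$* is a chain $D\subseteq N$ with no largest element and with $\bigvee D\in N$. Its *defect* is the set

$$G(D)=\bigl(N\cap{\downarrow}\textstyle\bigvee D\bigr)\setminus{\downarrow}D .$$

Suppose a chain $E\subseteq Z$ has no largest element and $\bigvee E\in N$. Since $Y$ is a sub-dcpo, $E\cap Y$ is not cofinal in $E$. So $E\cap N$ is cofinal in $E$ and is a limit chain of $N$.

**Lemma 4.1.** *If $N$ is nonempty and removable, then for each $k\in\mathbb N$ some limit chain of $N$ has a defect with more than $k$ elements.*

*Proof.* Take $z\in N$. The lower set ${\downarrow}z\setminus\{z\}$ contains ${\downarrow}z\cap Y$, so by (1) it is not Scott closed. It therefore contains a chain with supremum $z$. Hence $z=\bigvee D$ for a limit chain $D$ of $N$.

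There is $c\in D$ such that $[c,d]\subseteq N$ for all $d\in D$. Otherwise every member of $D$ would lie below a member of $Y\cap{\downarrow}D$. That set would then be directed with supremum $z$, forcing $z\in Y$.

Choose $d\in D$ with $|[c,d]|>k$, and put

$$C=\{x\le d:\ |[c,x]|\le k\}.$$

This lower set omits $d$. It contains ${\downarrow}d\cap Y$, because $[c,y]=\varnothing$ for $y\in{\downarrow}d\cap Y$. By (1), $C$ is not Scott closed. So some chain $E\subseteq C$ has supremum $w\notin C$.

Since $w\le d$, we have $|[c,w]|>k$. In particular $w\in[c,w]\subseteq N$. The chain $E$ has no largest element. Moreover $c\notin{\downarrow}E$, since otherwise $|[c,e]|>k$ for some $e\in E$. Therefore $[c,w]\subseteq G(E\cap N)$. ∎

**Corollary 4.2.** *If $N$ is nonempty and removable, there are points $z_n\in N$ and Scott-open sets $U_n$, for $n\in\mathbb N$, such that $z_m\in U_n$ if and only if $m=n$. In particular, $N$ contains an infinite antichain.*

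*Proof.* In a removable set that is a chain, every defect is a singleton. By Lemma 4.1, every nonempty removable set therefore contains two incomparable points.

Put $N_0=N$. Given a nonempty removable set $N_n$, choose incomparable $z_n,z_n'\in N_n$ and put $N_{n+1}=(N_n\cap{\downarrow}z_n')\setminus{\downarrow}z_n$. This set is removable and contains $z_n'$. Finally, take $U_n=Z\setminus{\downarrow}\{z_0,\dots,z_{n-1},z_n'\}$. ∎

Below, "connected" refers to the subspace topology from $\Sigma Z$. Two comparable points of a subspace always lie in the same connected component.

**Proposition 4.3.** *Let $N$ be nonempty and removable, and let $k\in\mathbb N$. There is a connected removable set $S\subseteq N$ whose number of maximal elements is finite and greater than $k$.*

*Proof.* Suppose there is no such $S$. Let $D$ be any limit chain of $N$, and put

$$w=\bigvee D,\qquad I=N\cap{\downarrow}D .$$

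Let $L$ be the set of points of $N\setminus(I\cup\{w\})$ that are suprema of directed subsets of $I$. Every point of $L$ is strictly below $w$. We show that $|L|\le k$ and $G(D)\subseteq L\cup\{w\}$. Since $D$ is arbitrary, this contradicts Lemma 4.1.

**Step 1: $|L|\le k$.** Suppose $x_0,\dots,x_k\in L$ are distinct. Number them so that $x_i\not\le x_j$ for $i<j$. Choose directed sets $J_i\subseteq I$ with supremum $x_i$, and points $b_i\in J_i$. Choose $t\in D$ above all the $b_i$ and below none of the $x_i$. This is possible because $w\not\le x_i$.

Now choose successively $a_i\in J_i$ with $a_i\ge b_i$ such that $a_i$ is below none of

$$t,\ a_0,\dots,a_{i-1},\ x_{i+1},\dots,x_k.$$

To see that this is possible, note that $x_i$ is below none of these points: the points $t,a_0,\dots,a_{i-1}$ lie in $I$, whereas $x_i\in N\setminus I$. So none of the listed points is an upper bound of the directed set $J_i$.

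The points $t,a_0,\dots,a_k$ form an antichain $A$. Indeed, $a_i\not\le t$ by choice, and $t\not\le a_i$ because $t\not\le x_i$. For $i<j$, we have $a_j\not\le a_i$ by choice, and $a_i\not\le a_j$ because $a_i\not\le x_j$.

The set $N\cap{\downarrow}A$ is removable and has exactly $k+2$ maximal elements. It is connected, since $b_i$ lies below both $t$ and $a_i$. This contradicts our supposition.

**Step 2: there is a removable set $R\subseteq I$ containing a cofinal subset of $D$.** Since $L$ is finite, the set

$$N'=(N\cap{\downarrow}w)\setminus{\downarrow}L$$

is removable. It contains $w$ and a tail of $D$. Put $Y'=Z\setminus N'$. Choose a strictly increasing cofinal family $(d_\alpha)_{\alpha<\lambda}$ in $D\cap N'$, where $\lambda$ is a limit ordinal. The sets

$$B_\alpha=(N'\cap{\downarrow}d_{\alpha+1})\setminus{\downarrow}d_\alpha$$

are pairwise disjoint removable subsets of $I$, and $d_{\alpha+1}\in B_\alpha$.

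For $x\in N'\setminus\{w\}$, the set $N'\cap{\downarrow}x\cap I$ is $N'$-closed. Indeed, a supremum of a directed subset of it that lies in $N'$ is different from $w$ and outside $L$, so it lies in $I$. By Lemma 3.2(b), all the sets

$$Y'\cup B_\alpha\quad(\alpha\text{ even}),\qquad Y'\cup\bigl((N'\cap{\downarrow}x)\setminus I\bigr)\quad(x\in N'\setminus\{w\})\tag{3}$$

are equable. Let $W$ be the least sub-dcpo containing them. By Lemma 2.1, $R=Z\setminus W$ is removable.

The set $W$ contains $Y'$ and $N'\setminus(I\cup\{w\})$. It also contains $w=\bigvee_{\alpha\text{ even}}d_{\alpha+1}$. Thus $R\subseteq I$. For odd $\beta$, the sub-dcpo $Z\setminus B_\beta$ contains all the sets in (3), so $B_\beta\subseteq R$. Hence $R$ contains the cofinal set $\{d_{\beta+1}:\beta\text{ odd}\}$.

**Step 3: $G(D)\subseteq L\cup\{w\}$.** Suppose $c\in G(D)\setminus(L\cup\{w\})$, and put

$$K=(I\cap{\downarrow}c)\ \cup\bigcup_{x\in L,\ x\le c}(N\cap{\downarrow}x).$$

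Since $c<w$, a supremum of a directed subset of $I\cap{\downarrow}c$ that lies in $N$ lies in $(I\cup L)\cap{\downarrow}c$. As $L$ is finite, it follows that $K$ is $N$-closed. Also $c\notin K$. By Lemma 3.2(a), $(N\setminus K)\cap{\downarrow}c$ is a nonempty removable set, and it is disjoint from $I$. By Corollary 4.2, it contains an antichain $A$ with $k+1$ elements.

By Lemma 3.2(c), the set

$$S=R\cup(N\cap{\downarrow}A)$$

is removable. Every point of $R$ is strictly below another point of $R$. No point of $A$ is below a point of $R$, because $A\subseteq N\setminus I$. So the maximal elements of $S$ are exactly the points of $A$.

Finally, $S\subseteq{\downarrow}w$. Every Scott-open set meeting $S$ therefore contains $w$, and hence a tail of $D$. Since $R\cap D$ is cofinal in $D$, any two nonempty relatively open subsets of $S$ meet. So $S$ is connected, again contradicting our supposition. ∎

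**Proof of Theorem A.** Suppose $\nu(P)>1$, and let $Z$ be the envelope of $P$. By Proposition 2.2(1), $Z$ has a nonempty removable subset $N$. Take $z_n$ and $U_n$ from Corollary 4.2. Each set $N\cap{\downarrow}z_n\cap U_n$ is nonempty and removable, and it is disjoint from $U_m$ for $m\ne n$.

By Proposition 4.3, choose connected removable sets $S_n\subseteq N\cap{\downarrow}z_n\cap U_n$ with exactly $k_n$ maximal elements, where $0<k_0<k_1<\cdots$ are integers. For $E\subseteq\mathbb N$, put

$$S_E=\bigcup_{n\in E}S_n,\qquad Q_E=Z\setminus S_E .$$

For $n\in E$ we have $S_E\cap U_n=S_n$. By Lemma 3.2(d), $S_E$ is removable, so $\Gamma(Q_E)\cong\Gamma(P)$. The same identity shows that the connected components of $S_E$ are the sets $S_n$ with $n\in E$.

An isomorphism $Q_E\to Q_{E'}$ extends to an automorphism of $Z$ by Proposition 2.2(2). This automorphism maps $S_E$ onto $S_{E'}$ and preserves both order and topology. Counting maximal elements in each component gives $\{k_n:n\in E\}=\{k_n:n\in E'\}$, so $E=E'$. Thus the dcpos $Q_E$ are pairwise non-isomorphic. ∎

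## 5. A general construction

The construction below extends the tree-of-words idea behind $\mathcal H$ in [5]. There the order uses the minimum of the letters of a word. Here we use an intersection of sets, which lets each level be an arbitrary d-space.

Let $\Omega$ be an infinite set. A *gauge* on $\Omega$ is a dcpo $\Lambda$ with a top element $\top$, together with a Scott-continuous map $e:\Lambda\to\mathcal P(\Omega)$, such that:

- $e(\top)=\Omega$;
- no proper sub-dcpo of $\Lambda$ contains all *small* elements, where $a$ is small if $e(a)$ is finite.

Note that $\top$ is not small. Every gauge has the following property.

> **(G)** If a Scott-closed set $C\subseteq\Lambda$ contains all small elements below $a$, then $a\in C$.

Indeed, $C\cup(\Lambda\setminus{\downarrow}a)$ is a sub-dcpo containing all small elements.

Fix a gauge. Let $T$ be the set of finite words over $\Lambda\setminus\{\top\}$, with empty word $\varepsilon$. We adopt the convention $s\top=s$, so that $sa\in T$ for all $s\in T$ and $a\in\Lambda$.

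For words $t=a_1\cdots a_k$ and $u=b_1\cdots b_j$, write $t\sqsubseteq u$ if either $j=0$, or

$$1\le j\le k,\qquad a_i=b_i\ \ (i<j),\qquad a_j\le b_j .$$

In that case put $e(t,u)=\bigcap_{j<i\le k}e(a_i)$, where the empty intersection is $\Omega$. The relation $\sqsubseteq$ is a partial order. Since $e$ is monotone,

$$e(t,v)\subseteq e(t,u)\cap e(u,v)\qquad\text{whenever }t\sqsubseteq u\sqsubseteq v.\tag{4}$$

Let $X\subseteq\mathcal P(\Omega)$ be closed under directed unions. We give $X$ the subspace topology from $\Sigma\mathcal P(\Omega)$, which need not be its own Scott topology. Thus $x$ lies in the closure of $A\subseteq X$ exactly when every finite subset of $x$ is contained in a member of $A$.

Define $H(X)=X\times T$, with

$$(x,t)\le(y,u)\iff t\sqsubseteq u\ \text{ and }\ x\cap e(t,u)\subseteq y .$$

This is a partial order; transitivity follows from (4).

**Lemma 5.1.** *$H(X)$ is a dcpo. Every directed subset has a cofinal subset of one of the following two forms:*

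- *$\{(x_d,\varepsilon)\}_d$, with $(x_d)_d$ directed in $X$. Its supremum is $(\bigcup_dx_d,\varepsilon)$.*
- *$\{(x_d,sa_d)\}_d$, with $s$ fixed and $(x_d,a_d)_d$ directed in $X\times(\Lambda\setminus\{\top\})$. Its supremum is $(\bigcup_dx_d,sa)$, where $a=\bigvee_da_d$.*

*Proof.* Word length does not increase along the order. So the members of a directed set whose words have the least length $k$ form a cofinal directed subset. If $k=0$, we have the first case. If $k>0$, directedness forces all these words to have the same prefix $s$ of length $k-1$. The order between the points is then the product order.

In the second case, put $x=\bigcup_dx_d$. The point $(x,sa)$ is an upper bound. Let $(y,u)$ be any upper bound.

If $|u|=k$, then $u=sb$ with $a\le b\ne\top$ and $x\subseteq y$, so $(x,sa)\le(y,u)$. If $|u|<k$, then $s\sqsubseteq u$ and $x_d\cap e(s,u)\cap e(a_d)\subseteq y$ for all $d$. Taking the directed union gives $x\cap e(s,u)\cap e(a)\subseteq y$. This says $(x,sa)\le(y,u)$, whether or not $a=\top$. ∎

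It follows from Lemma 5.1 and (4) that the maps

$$\Lambda\to H(X),\quad a\mapsto(x,sa),\qquad\text{and}\qquad\pi:H(X)\to\mathcal P(\Omega),\quad(x,t)\mapsto x\cap e(t,\varepsilon),$$

are Scott continuous. For $C\subseteq H(X)$, write $C_t=\{x:(x,t)\in C\}$.

**Lemma 5.2.** *If $C$ is Scott closed in $H(X)$, then every $C_t$ is closed in $X$. The map $x\mapsto(x,\varepsilon)$ is a topological embedding of $X$ onto an upper subset of $\Sigma H(X)$.*

*Proof.* Let $x$ lie in the closure of $C_t$. For small $a$, the finite set $x\cap e(a)$ is contained in some $y\in C_t$. Then $(x,ta)\le(y,t)$, so $(x,ta)\in C$. By (G), $(x,t)=(x,t\top)\in C$.

In particular, $x\mapsto(x,\varepsilon)$ is continuous. It is an embedding because $\pi(x,\varepsilon)=x$. Its image is an upper set by the definition of the order. ∎

For $M\subseteq X$, call $M$ *Skula dense* in $X$ if every $x\in X$ lies in the closure of $\{m\in M:m\subseteq x\}$.

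**Proposition 5.3.** *Let $M\subseteq X\subseteq\mathcal P(\Omega)$, with $M$ and $X$ closed under directed unions and $M$ Skula dense in $X$. Then $H(M)$ is equable in $H(X)$.*

*Proof.* By Lemma 5.1, $H(M)$ is a sub-dcpo of $H(X)$. If $C$ is Scott closed in $H(X)$, then each $C_t$ is closed, so by Skula density it is the closure of $C_t\cap M$. Restriction to $H(M)$ is therefore injective.

Now let $C$ be Scott closed in $H(M)$, and put

$$C^*=\{(x,t)\in H(X):x\in\operatorname{cl}_X(C_t)\}.$$

By Lemma 5.2 for $M$, we have $C^*\cap H(M)=C$. Together with Skula density, this gives

$$(x,t)\in C^*\iff(m,t)\in C\ \text{ for all }m\in M\text{ with }m\subseteq x.\tag{5}$$

It remains to show that $C^*$ is Scott closed.

*$C^*$ is a lower set.* Let $(x,t)\le(y,u)\in C^*$, and let $m\in M$ with $m\subseteq x$. By (5), it suffices to show $(m,t)\in C$. If $|t|=|u|$, then $m\subseteq y$, so $(m,t)\le(m,u)\in C$.

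Otherwise write $t=sa$, where $a$ is the last letter; then $s\sqsubseteq u$. For small $b\le a$, the set $m\cap e(s,u)\cap e(b)$ is a finite subset of $y$. It is therefore contained in some $m'\in C_u$. Thus $(m,sb)\le(m',u)$, so $(m,sb)\in C$. By (G), $(m,sa)\in C$.

*$C^*$ is closed under directed suprema.* Each $\operatorname{cl}_X(C_t)$ is closed under directed unions, which handles the first form in Lemma 5.1. Let $\{(x_d,sa_d)\}_d\subseteq C^*$ be of the second form, and put $a=\bigvee_da_d$.

Fix $d$ and $m\in M$ with $m\subseteq x_d$. By (5), $(m,sa_{d'})\in C$ whenever $(x_{d'},a_{d'})\ge(x_d,a_d)$. Hence $(m,sa)\in C$. By (5) again, $x_d\in\operatorname{cl}_X(C_{sa})$. This holds for every $d$, so $\bigcup_dx_d\in\operatorname{cl}_X(C_{sa})$. ∎

## 6. Proof of Theorem B

The envelope of $P$ is contained in the sobrification of $\Sigma P$. By Proposition 2.2,

$$\nu(P)\le2^{\rho},\tag{6}$$

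where $\rho$ is the number of irreducible Scott-closed subsets of $P$.

**Part 1.** It is proved in [5] that $\nu(\mathcal H)\ge2$, and that the irreducible Scott-closed subsets of the countable dcpo $\mathcal H$ are its principal ideals and the lower sets of its countably many levels. The frame of [2] is countable and sober, and has $\nu\ge2$. In both cases, Theorem A and (6) give $\nu=\mathfrak c$.

**Part 2.** The upper bound follows from (6), since $\rho\le2^\kappa$. To attain it, we need a gauge of small cardinality.

**Lemma 6.1.** *Every infinite set $\Omega$ has a gauge of cardinality at most $|\Omega|$.*

*Proof.* By induction on $|B|$, we construct for every set $B$ a dcpo $\Lambda_B$ and a map $e:\Lambda_B\to\mathcal P(B)$ satisfying the gauge conditions, with $|\Lambda_B|\le\max(|B|,1)$. For finite $B$, take a single point and map it to $B$.

Let $|B|=\lambda$ be infinite. Enumerate $B$ in order type $\lambda$, and let $B_\alpha$, for $\alpha<\lambda$, be its initial segments. Write $\top_\alpha$ for the top of $\Lambda_{B_\alpha}$. Form the disjoint union of the $\Lambda_{B_\alpha}$, place all of $\Lambda_{B_\alpha}$ below $\top_\beta$ whenever $\alpha\le\beta$, and add a new top $\top$. Call the result $\Lambda_B$. Keep the maps $e$ on the summands, and put $e(\top)=B$.

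A directed subset either lies in one summand or has a cofinal part in the chain $\{\top_\alpha:\alpha<\lambda\}\cup\{\top\}$. Its supremum is computed in that summand or in that chain. Thus $\Lambda_B$ is a dcpo. The map $e$ is Scott continuous, since the initial segments form a continuous chain with union $B$.

A sub-dcpo containing all small elements contains every summand by induction, and hence also contains $\top$. Finally, $|\Lambda_B|\le\lambda$. ∎

Let $\Omega$ be the disjoint union of $\kappa$ and $\mathbb N$, with a gauge from Lemma 6.1. Define

$$m_{F,n}=F\cup(\mathbb N\setminus\{n\})\quad(F\subseteq\kappa\text{ finite},\ n\ge|F|),\qquad x_A=A\cup\mathbb N\quad(A\subseteq\kappa).$$

Let $M$ be the set of all $m_{F,n}$. Fix an antichain $\mathcal A\subseteq\mathcal P(\kappa)$ of cardinality $2^\kappa$. For instance, identify $\kappa$ with $\kappa\times2$ and take the graphs of all functions $\kappa\to2$. For $\mathcal B\subseteq\mathcal A$, put

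$$X_{\mathcal B}=M\cup\{x_A:A\in\mathcal B\}.$$

An inclusion $m_{F,n}\subseteq m_{F',n'}$ forces $n=n'$ and $F\subseteq F'$, where $|F'|\le n$. The points $x_A$ are maximal in $X_{\mathcal B}$. So $X_{\mathcal B}$ has no infinite ascending chain, and is therefore closed under directed unions.

Every finite subset of $x_A$ is contained in some $m_{F,n}\subseteq x_A$, with $n$ sufficiently large. Hence $M$, and so every $X_{\mathcal B}$, is Skula dense in $X_{\mathcal A}$.

Put $P=H(M)$, so that $|P|=\kappa$. By Proposition 5.3, the dcpos $H(X_{\mathcal B})$ are $2^{2^\kappa}$ distinct equable sub-dcpos of $H(X_{\mathcal A})$, and $P$ is one of them. By Proposition 2.2 and transitivity, we may regard them all as equable sub-dcpos of the envelope $Z$ of $P$. We have $|Z|\le2^\kappa$.

By (1), every $z\in Z$ is the supremum of ${\downarrow}z\cap P$. An automorphism of $Z$ is therefore determined by its restriction to $P$, so $Z$ has at most $(2^\kappa)^\kappa=2^\kappa$ automorphisms. By Proposition 2.2(2), each isomorphism class contains at most $2^\kappa$ of the dcpos $H(X_{\mathcal B})$. They therefore fall into $2^{2^\kappa}$ classes. ∎

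## 7. Proof of Theorem C

**Proposition 7.1.** *Suppose that the gauge $\Lambda$ is an algebraic lattice and that $X$ is sober. Then $\Sigma H(X)$ is sober.*

*Proof.* Let $C$ be an irreducible Scott-closed set. Let $C^j$ be the set of points of $C$ whose word has length $j$, and put $K_j=\operatorname{cl}(C^j)$. By (G), each $(x,t)$ lies in the closure of $\{(x,ta):a\text{ small}\}$. Hence $K_j\subseteq K_{j+1}$, and all words occurring in $C\setminus K_j$ have length greater than $j$.

Suppose $K_j\ne C$. Comparable points of $C\setminus K_j$ have words with the same prefix of length $j$. Sorting by this prefix therefore partitions $C\setminus K_j$ into relatively open subsets of $C$. By irreducibility, only one prefix $s$ occurs, and $C\setminus K_j$ is dense in $C$.

The set $\{(x,t):t\sqsubseteq s\}$ is Scott closed by Lemma 5.1, so it contains $C$. Thus every word occurring in $C$ has length at least $j$. As $C$ is nonempty, this cannot hold for all $j$. So there is a least $j$ with $K_j=C$.

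If $j=0$, then $C$ is the closure of $C^0$, which is thus an irreducible subset of $X\times\{\varepsilon\}$. This subspace is sober by Lemma 5.2, so $C$ is the closure of a point.

Suppose $j>0$. All words in the dense, relatively open set $O=C\setminus K_{j-1}$ properly extend one word $s$ of length $j-1$. The set $A=O\cap C^j$ is dense in $C$, so it is irreducible. Define

$$\varphi:O\to\mathcal P(\Omega)\times\Lambda,\qquad\varphi(x,sar)=(\pi(x,r),a),$$

where $a\ne\top$ is a letter and $r\in T$. Both components of $\varphi$ are monotone, and they preserve directed suprema by Lemma 5.1. Here the case $\bigvee_d a_d=\top$ cannot occur for a directed set $\{(x_d,sa_d)\}_d\subseteq O$, because its supremum lies in $O$.

Since $O$ is Scott open in a Scott-closed set, its subspace topology is its Scott topology. So $\varphi$ is continuous, and

$$\varphi(A)=\{(x,a):a\neq\top,\ (x,sa)\in A\}$$

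is an irreducible subset of the sober space $X\times\Sigma\Lambda$. It has the same closure there as some point $p$.

The map $\iota:X\times\Sigma\Lambda\to\Sigma H(X)$ given by $\iota(x,a)=(x,sa)$ is continuous. Indeed, if $(x,sa)$ lies in a Scott-open set $U$, then $(x,sb)\in U$ for some compact $b\le a$. By Lemma 5.2, $\{y:(y,sb)\in U\}\times{\uparrow}b$ is an open neighbourhood of $(x,a)$, and $\iota$ maps it into $U$. Consequently

$$\operatorname{cl}\{\iota(p)\}=\operatorname{cl}\,\iota(\varphi(A))=\operatorname{cl}A=C.\qquad∎$$

**Definition of $\Phi(X)$.** Let $X$ be a d-space with topology $\mathcal O$, and put $\mu=\max(|\mathcal O|,\aleph_0)$. Since $X$ is $T_0$, we have $|X|\le\mu$. Let

$$\Omega=\mathcal O\times\mu^{<\omega},$$

ordered by $(U,\sigma)\le(U',\sigma')$ if $U=U'$ and $\sigma$ is a prefix of $\sigma'$.

Let $\Lambda$ be the lattice of lower subsets of $\Omega$, and let $e$ be its inclusion into $\mathcal P(\Omega)$. Every lower set is a directed union of finite lower sets. So $\Lambda$ is both a gauge and an algebraic lattice.

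The map $x\mapsto\{(U,\sigma):x\in U\}$ embeds $X$ topologically in $\Sigma\mathcal P(\Omega)$. Its image is closed under directed unions because $X$ is a d-space. Identify $X$ with this image, and put $\Phi(X)=H(X)$.

**Properties 1 and 2.** Property 1 is Lemma 5.2. Property 2 follows from Proposition 7.1 and the fact that saturated subspaces of sober spaces are sober.

**Property 3.** A homeomorphism $X\to X'$ induces an isomorphism of all the data, and hence of the dcpos. For the converse, we recover $X$ from the order of $\Phi(X)$. We may assume $X\ne\varnothing$, so that $|\Phi(X)|=2^\mu$. We claim that

$$X\times\{\varepsilon\}=\{p\in\Phi(X):|{\uparrow}p|<|\Phi(X)|\}.\tag{7}$$

For $p=(x,\varepsilon)$, we have $|{\uparrow}p|\le|X|\le\mu$. Now let $p=(x,sa)$ with $a\ne\top$. The lower set $a$ omits some $(U,\sigma)$, and hence all its extensions. The sets

$$b_E=a\cup{\downarrow}(U,\sigma)\cup\{(U,\sigma\xi):\xi\in E\}\qquad(E\subseteq\mu)$$

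are $2^\mu$ distinct elements of $\Lambda\setminus\{\top\}$, and $p\le(x,sb_E)$ for each $E$. This proves (7).

An isomorphism $\Phi(X)\to\Phi(X')$ is a homeomorphism of Scott spaces. By (7), it maps $X\times\{\varepsilon\}$ onto $X'\times\{\varepsilon\}$. By Lemma 5.2, $X$ and $X'$ are homeomorphic.

**Property 4.** Let $X^s$ be the sobrification of $X$, and identify its topology with $\mathcal O$. Then $X\subseteq X^s\subseteq\mathcal P(\Omega)$, both spaces use the same gauge, and $X$ is Skula dense in $X^s$. By Proposition 5.3,

$$\Gamma(\Phi(X))\cong\Gamma(\Phi(X^s)).$$

By property 2, the dcpos $\Phi(X^s)$ and $\Phi(X'^s)$ are sober, so they are isomorphic exactly when their lattices of Scott-closed sets are. Using property 3, we obtain

$$\Gamma(\Phi(X))\cong\Gamma(\Phi(X'))\iff\Phi(X^s)\cong\Phi(X'^s)\iff X^s\cong X'^s\iff\Gamma(X)\cong\Gamma(X').\qquad∎$$

## 8. A remaining question

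Theorems A and B determine all values of $\nu$ up to $\mathfrak c$, and the largest value in each infinite cardinality. They do not determine which intermediate cardinals occur. Every value found here satisfies $\nu(P)^{\aleph_0}=\nu(P)$. Does this identity hold for all dcpos?
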